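# Dark solitons in a tilted optical lattice at finite temperature: all-time validity, memory and saddle connection of the anti-damped Josephson junction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a nearly black soliton of the dissipative Gross–Pitaevskii equation in a weak linear plus periodic potential of arbitrary wavenumber. We prove that its center obeys an anti-damped Josephson equation, with a lattice force that corrects the one proposed by Shen *et al.* and with an error of sharp order. The radiation is bounded uniformly in time, for as long as the soliton stays in a given bounded part of its phase plane. We then derive and justify the next term of the equation of motion. It is a memory term with a Bessel kernel, produced by damped sound. Finally, we construct exact solutions in which the soliton climbs from one maximum of the washboard potential to the next, and show that asymptotically they occur at a single value of the damping.

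## I. INTRODUCTION

A dark soliton in a Bose–Einstein condensate has negative effective mass, so it speeds up when it loses energy to a thermal cloud. The dissipative Gross–Pitaevskii equation (DGPE) is the standard mean-field model of this anti-damping [1–3]. Shen, Kevrekidis, Whitaker, Karachalios and Frantzeskakis [4] added a linear potential and an optical lattice. Using the formal adiabatic theory of Ref. [5], they reduced the DGPE to the equation of an anti-damped Josephson junction. Their reduction has no error estimate, and their simulations show it losing accuracy as the lattice wavenumber or the damping grows.

More is known without dissipation. Bilas and Pavloff [6] found formally that a slow soliton feels the potential averaged against its density dip. Pelinovsky and Kevrekidis [7] analyzed black solitons pinned by small decaying potentials. They derived a linearized particle law with radiation reaction and conjectured its nonlinear version. The sound shelves behind such corrections were described formally in Refs. [8,9]. Recently, Holmer and Malik [10] proved an effective law on logarithmically extended slow times and identified the weak limit of the emitted sound. Their theorem concerns a Hamiltonian equation with a slowly varying field coupled to the momentum density, and it excludes the black soliton. For damped flows, rigorous motion laws are known for planar vortices [11]. We know of no earlier published proof of a motion law for dark solitons of the DGPE.

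We have three aims:

1. To prove the Josephson reduction for every lattice wavenumber, with a radiation bound that does not deteriorate with time (Theorem 1).
2. To find and justify its first correction (Theorem 2).
3. To show that its global bifurcation occurs in the DGPE itself (Theorem 3).

We use the modulated-energy method [12,13], division by the ground state [14], and a localized form of the renormalized momentum near the black soliton [15]. The passage to a weak acoustic limit is in the spirit of Ref. [10]. The all-time bound adapts Łojasiewicz's finite-length argument.

Section II states and proves the equations of motion. Section III contains the local and global analysis, and Sec. IV our conclusions. No simulations are used.

## II. THEORETICAL APPROACH

### A. The model and the equations of motion

We scale the chemical potential to one and consider

$$(i-\gamma)u_t+\tfrac12u_{xx}+(1-V-|u|^2)u=0,\qquad V=-Ex+V_0\cos2kx, \tag{1}$$

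on $I=(-L,L)$, with the no-flux boundary conditions of the simulations in Ref. [4]. Inertia, force and anti-damping are comparable when

$$E=\epsilon^2E_1,\qquad V_0=\epsilon^2V_1,\qquad \gamma=\epsilon g,\qquad \epsilon\ll1 .$$

Here $k>0$, $E_1$ and $V_1$ are fixed. We assume $L\ge\epsilon^{-3/2}$. All estimates are uniform in $L$, so the box may contain the edge of the condensate.

Equation (1) is globally well posed in $H^1(I)$ for $\gamma\geq0$. We compute with $H^2$ solutions; the integrated estimates extend to $H^1$ by density.

Let $\eta>0$ be the ground state. Put $n=\eta^2$, $u=\eta w$ and $\rho=1-|w|^2$. Then

$$(1+\gamma^2)w_t=(\gamma+i)G(w),\qquad G(w)=\frac{(nw_x)_x}{2n}+n\rho w, \tag{2}$$

$$\mathcal E=\frac12\int_I\big(n|w_x|^2+n^2\rho^2\big)dx,\qquad \dot{\mathcal E}=-2\gamma\int_In|w_t|^2dx. \tag{3}$$

Write $T=\tanh(x-a)$ and $S=\operatorname{sech}^2(x-a)$. Fix a smooth even cutoff $\chi_0$, equal to 1 on $[-1,1]$ and to 0 outside $[-2,2]$, and put $S_\epsilon=S\chi_0(\epsilon(x-a))$. We define the phase $\vartheta$, center $a$ and grayness $c$ of the soliton by

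$$w=e^{i\vartheta}(T+ic+z),\qquad z=z_1+iz_2,\qquad \int S_\epsilon z=\int S_\epsilon Tz_2=0. \tag{4}$$

With $r=\rho-S$ and $J=[-\epsilon^{-5/4},\epsilon^{-5/4}]$, the radiation is measured by

$$\mathcal N^2=\int_J\big(|z_x|^2+r^2\big)dx+\mathcal E_{I\setminus J},$$

where the last term is the part of the energy (3) outside $J$. For the exact soliton

$$w=\nu\tanh\nu(x-a)+ic,\qquad \nu^2=1-c^2, \tag{5}$$

with bounded $a$ and $c=O(\epsilon)$, we have $\mathcal N=O(\epsilon^2)$.

The effective potential and force are

$$U(a)=\frac14\int_{\mathbb R}VS\,dx=\frac12\big(B_kV_0\cos2ka-Ea\big),\qquad F=-U',\qquad B_k=\frac{\pi k}{\sinh\pi k}.$$

The equation of motion is

$$\ddot x=\tfrac23\gamma\dot x+F(x)=\tfrac23\gamma\dot x+\tfrac12E+B_kkV_0\sin2kx. \tag{6}$$

Reference [4] has $A_k=(1+k^2)B_k$ in place of $B_k$. The extra factor comes from the Thomas–Fermi background: the true response of $\eta$ to the lattice is $-V_0\cos(2kx)/[2(1+k^2)]$. Our $U$ agrees with Refs. [6,7].

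**Theorem 1.** *Fix $A,N_0>0$ and $0<g_0<g_1$. There is a constant $C$ such that the following holds for small $\epsilon$ and all $g\in[g_0,g_1]$. Suppose that initially $|a|<A$, $|c|<A\epsilon$ and $\mathcal N\le N_0\epsilon^{3/2}$. Let $t_*\le\infty$ be the first time at which $|a|=A$ or $|c|=A\epsilon$. Then (4) persists up to $t_*$, and for all $0\le s\le t<t_*$,*

$$\mathcal N(t)\le C\epsilon^{3/2},\qquad |a(t)-x_s(t)|+\epsilon^{-1}|c(t)-\dot x_s(t)|\le C\epsilon\,e^{C\epsilon(t-s)}. \tag{7}$$

*Here $x_s$ solves (6) with $x_s(s)=a(s)$ and $\dot x_s(s)=c(s)$.*

*For $g\in[0,g_1]$, the same holds for $t<\min(t_*,\tau_0/\epsilon)$, with $C$ depending also on $\tau_0$.*

Thus (6) is accurate on every slow time window before $t_*$, however late the window begins. The next correction is given by the system

$$\dot{\tilde c}=F(\tilde a)+\tfrac23\gamma\dot{\tilde a},\qquad \dot{\tilde a}=\tilde c-\tfrac12\dot{\tilde c}-\tfrac12\int_0^tK_\gamma(t-s)\,\dot{\tilde c}(s)\,ds, \tag{8}$$

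$$K_\gamma(t)=\gamma e^{-\gamma t}\big[I_0(\gamma t)+I_1(\gamma t)\big],$$

where $I_0$ and $I_1$ are modified Bessel functions.

**Theorem 2.** *Fix $N_0,g_1,\tau_0>0$ and let $g\in[0,g_1]$. Suppose that initially $|a|\le N_0$, $|c|\le N_0\epsilon$ and $\mathcal N\le N_0\epsilon^2$. Let $(\tilde a,\tilde c)$ solve (8) with the same initial values. Then, uniformly in the data, $g$ and $L$,*

$$\sup_{0\le t\le\tau_0/\epsilon}\big(|a-\tilde a|+\epsilon^{-1}|c-\tilde c|\big)=o(\epsilon).$$

The solutions of (6) and (8) differ by a term of order $\epsilon$, whose initial derivative is $-\frac12\ddot x(0)$. Hence the order $\epsilon$ in (7) cannot be improved.

### B. The background

**Lemma 1.** *For small $\epsilon$, $n\le C(1+|V|)$ on $I$. On $J$ we have $|n-1|\le C\epsilon^2(1+|x|)$ and $|n'|\le C\epsilon^2$. For $|a|\le A$,*

$$\tfrac12\int_J(n+n^2)S^2=\tfrac43-4U(a)+O(\epsilon^4),\qquad \tfrac34\int_Jn'S^2=2F(a)+O(\epsilon^4). \tag{9}$$

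*Proof.* The ground state is a positive minimizer of $\int\frac12\eta'^2+(V-1)\eta^2+\frac12\eta^4$. It solves $\frac12\eta''+(1-V-\eta^2)\eta=0$. Extend $\eta$ and $V$ evenly across $\pm L$.

On $|x-x_0|<5\pi$, let $\varphi=\cos((x-x_0)/10)$. Then $s\varphi$ is a strict subsolution if $s^2<1-\max V-1/200$, and $s/\varphi$ is a strict supersolution if $s^2>\max|1-V|+1/100$. Neither can touch $\eta$ from the corresponding side. Varying $s$ gives the global bound, and also $0.9\le\eta\le1.1$ for $|x|\le\epsilon^{-3/2}/2$.

In that region $\eta''$ and $\eta'$ are bounded, and

$$-\tfrac12\eta''+\eta(\eta+1)(\eta-1)=-V\eta,\qquad -\tfrac12\eta'''+(3\eta^2-1+V)\eta'=-V'\eta .$$

The coefficients of $\eta-1$ and $\eta'$ are at least one. Compare these functions with $C\epsilon^2\sqrt{1+x^2}$ and $C\epsilon^2$, respectively, each increased by $C\cosh x/\cosh(\epsilon^{-3/2}/2)$. This gives the bounds on $J$.

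Finally, multiply both equations by $S$ and use $2S-\frac12S''=3S^2$. Up to $O(\epsilon^4)$, we obtain $3\int(\eta-1)S^2=-4U$ and $3\int\eta'S^2=4F$. This proves (9). ∎

### C. Perturbation theory for dark solitons

We work on a time interval on which

$$|a|\le A,\qquad |c|\le A\epsilon,\qquad \mathcal N\le N_*\epsilon^{3/2}.$$

Constants written $C$ do not depend on $N_*$. Those in $O(\cdot)$ may, and $\epsilon$ is small in terms of $N_*$. Spatial integrals and the $L^2$ norm $\|\cdot\|$ are taken over $J$. Inserting or removing a cutoff next to a factor $S$ causes exponentially small errors, which we do not display. We will use

$$\int S=2,\qquad \int S^2=\tfrac43,\qquad \int ST^2=\tfrac23,\qquad S''=4S-6S^2 .$$

Let $\langle f_1,f_2\rangle=\operatorname{Re}f_1\bar f_2$, and define

$$m=\langle iw,w_x\rangle,\quad \omega=\langle iw,w_t\rangle,\quad \mathcal J=\langle iw_t,w_x\rangle,\quad \Pi=\langle w,G\rangle .$$

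Equation (2) gives the exact identities

$$(1+\gamma^2)\rho_t=\frac{(nm)_x}{n}-2\gamma\Pi,\qquad (1+\gamma^2)\omega=\Pi+\gamma\frac{(nm)_x}{2n}, \tag{10}$$

$$m_t-\omega_x=2\mathcal J,\qquad \mathcal J=\gamma\langle w_t,w_x\rangle-\tfrac14(|w_x|^2)_x-\frac{n'}{2n}|w_x|^2+\frac n4(\rho^2)_x. \tag{11}$$

Put $\psi=T+ic+z=p+iq$ and $j=m+cS$. Then

$$r=-2Tz_1-z_1^2-q^2,\qquad r_x=-2Sz_1-2\langle\psi,z_x\rangle,\qquad j=pz_{2x}-qz_{1x}-Sz_2 .$$

Since $z$ has zero weighted mean, on $J$ we have

$$|z|\le C\mathcal N(1+|x-a|)^{1/2},\qquad |\psi|\le2,\qquad \|r_x\|+\|j\|\le C\mathcal N. \tag{12}$$

#### 1. The velocity

We have $e^{-i\vartheta}w_t=-\dot aS+i\dot c+z_t+i\dot\vartheta\psi$, and

$$G(\psi)=icS+\tfrac12z_{xx}+Sz+r\psi+(n-1)\rho\psi+\frac{n'}{2n}\psi_x .$$

Pair (2) with $S_\epsilon$, $iS_\epsilon$ and $iS_\epsilon T$, and eliminate $z_t$ by differentiating (4). This gives a linear system for $(\dot a,\dot c,\dot\vartheta)$ with matrix $\operatorname{diag}(-\frac43,2,\frac23)+O(\epsilon)$. Up to sign, this matrix is the Jacobian of the conditions (4), so the implicit function theorem continues the decomposition.

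The last two right-hand sides are $O(\epsilon^{3/2})$. The first equation reads

$$\big(-\tfrac43+O(\epsilon^{3/2})\big)\dot a-2c\dot\vartheta=-\tfrac43c+2\int S^2z_2+O(\epsilon^{5/2}).$$

Hence $\dot\vartheta=O(\epsilon^{3/2})$, and

$$\dot a-c=-\tfrac32\int S^2z_2+O(\epsilon^{5/2})=O(\epsilon^{3/2}). \tag{13}$$

It also follows that $Z=e^{-i\vartheta}w_t+\dot aS$ satisfies $\int\langle Z,S_\epsilon\rangle=O(\epsilon^{5/2})$.

#### 2. Mass balance

We have $\Pi=-(n\rho_x)_x/4n-\frac12|w_x|^2+n\rho(1-\rho)$, which vanishes for $n=1$ and $w=T$. Let $\phi$ be supported in $|x|\le C/\epsilon$. Insert $\rho=S+r$ and $\psi_x=S+z_x$, and integrate by parts once. Lemma 1 and (12) give

$$\int\phi\Pi=\int\phi r+O\big(\epsilon^{3/2}(\|\phi\|_\infty+\|\phi_x\|)\big). \tag{14}$$

On the support of $\phi$, $\int|m|=O(\epsilon)$. So if $\|\phi\|_\infty+\|\phi_x\|\le C$, Eq. (10) gives

$$\int\phi\rho_t=c\int\phi_xS-\int\phi_xj-2\gamma\int\phi r+O(\epsilon^{5/2}). \tag{15}$$

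Put $\chi(x)=\chi_0(\epsilon x)$, and define

$$M=\int\chi Tr,\qquad Q=2\gamma M+\int\chi_xTj .$$

Choose $\phi=\chi T$ in (15). The left side is $\dot M+\frac43\dot a+O(\epsilon^{5/2})$. On the right, up to $O(\epsilon^{5/2})$,

$$\int Sj=\int S(Tz_{2x}-Sz_2)=-4\int S^2z_2=\tfrac83(\dot a-c),$$

by (4) and (13). Therefore

$$4(\dot a-c)=-\dot M-Q+O(\epsilon^{5/2}),\qquad |M|\le C\epsilon^{-1/2}\mathcal N,\qquad |Q|\le C\epsilon^{1/2}\mathcal N. \tag{16}$$

#### 3. Momentum balance

For $|x-a|\geq1$, let $\Theta=\arctan(q/p)$, so that $m=(1-\rho)\Theta_x$. Define

$$P=-\tfrac14\int(\chi m+\chi_x\Theta).$$

We first compare $P$ with $c$. With $\zeta=\chi_0(x-a)$, integration by parts gives

$$-4P=\int\zeta m+\int\zeta_x\Theta-\int(\chi-\zeta)\rho\Theta_x .$$

The contribution of $r$ to the last integral is $O(\epsilon^{5/2})$. Integrate the contribution of $S$ by parts. Then, with the same error, replace $\Theta$ by $q/T$ and $m$ by $Tq_x-Sq$. We obtain

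$$-4P=\int\zeta(Tq_x-Sq)+\int\big[\zeta_xT-2(1-\zeta)S\big]q+O(\epsilon^{5/2})=-2\int Sq+O(\epsilon^{5/2}).$$

Thus

$$P=c+O(\epsilon^{5/2}). \tag{17}$$

On the support of $\chi_x$ we have $\omega=|w|^2(\dot\vartheta+\Theta_t)$. Since $\int\chi_x=0$, Eq. (11) gives

$$\dot P=-\tfrac12\int\chi\mathcal J-\tfrac14\int\chi_x\frac{\rho\,\omega}{|w|^2}.$$

In the last term, use $(1+\gamma^2)\omega=\langle(1+i\gamma)w,G\rangle$ and integrate by parts once. On the support of $\chi_x$, $\|\rho\|_{H^1}+\|w_x\|=O(\epsilon^{3/2})$, so this term is $O(\epsilon^4)$.

Next, for any compactly supported $\phi$,

$$\int\phi\mathcal J=\gamma\int\phi\langle Z-\dot aS,S+z_x\rangle+\tfrac14\int\phi_x(|w_x|^2-n\rho^2)-\int\phi n'\Big(\frac{|w_x|^2}{2n}+\frac{\rho^2}4\Big). \tag{18}$$

For $\phi=\chi$, the three terms on the right, with their signs, are

$$-\tfrac43\gamma\dot a+O(\epsilon^{7/2}+\gamma\epsilon^{3/2}\|Z\|),\qquad O(\epsilon^4),\qquad -2F(a)+O(\epsilon^{7/2}).$$

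The last one uses (9). Hence

$$\dot P=F(a)+\tfrac23\gamma\dot a+O(\epsilon^{7/2}+\gamma\epsilon^{3/2}\|Z\|). \tag{19}$$

#### 4. Energy balance

We define the energy of the radiation as

$$D=\mathcal E-\tfrac43+4U(a)+2P^2 .$$

In the expansion of $\mathcal E$, the cross terms satisfy $\int S(z_{1x}+r)=-2c^2-\int S|z|^2$. Lemma 1 and (17) therefore give

$$D=\mathcal E_{I\setminus J}+\tfrac12\int\big(|z_x|^2+r^2-2S|z|^2\big)+O(\epsilon^{7/2}).$$

Extend $z$ by constants outside $J$. In the variable $T$, the quotient $\int|z_x|^2/\int S|z|^2$ is the Rayleigh quotient of Legendre's operator. Its eigenvalues are $0,2,6,\dots$, and its first two eigenfunctions are $1$ and $T$.

By (4), $z=\beta T+z^\perp$, with $\beta$ real and $z^\perp$ orthogonal to both eigenfunctions. Hence

$$\int\big(|z_x|^2-2S|z|^2\big)\ge\tfrac23\|z^\perp_x\|^2 .$$

Also $\int Sr=-\frac43\beta+O(\epsilon^2)$, so $\|r\|$ controls $\beta$. We conclude that

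$$C^{-1}\mathcal N^2-O(\epsilon^{7/2})\le D\le C\mathcal N^2+O(\epsilon^{7/2}). \tag{20}$$

Finally, $Z$ is almost orthogonal to $S$, so (3) gives

$$\dot{\mathcal E}\le-2\gamma\int n|Z-\dot aS|^2\le-\tfrac83\gamma\dot a^2-\gamma\|Z\|^2+O(\epsilon^{9/2}). \tag{21}$$

### D. Control of the radiation: proof of Theorem 1

We use the slow variables

$$\tau=\epsilon t,\quad v=P/\epsilon,\quad \hat U=U/\epsilon^2,\quad \hat F=F/\epsilon^2,\quad h=\tfrac12v^2+\hat U(a),\quad \sigma=|v|+|\hat F(a)|.$$

In these variables, (6) becomes

$$a'=v,\qquad v'=\hat F(a)+\tfrac23gv,\qquad\text{so that}\quad h'=\tfrac23gv^2. \tag{22}$$

#### 1. Bounded slow times

Let $f=F(a)+\frac23\gamma P$. Combining (19) and (21),

$$\dot D\le-\tfrac\gamma2\|Z\|^2-4f(\dot a-P)-\tfrac83\gamma(\dot a-P)^2+O(\epsilon^{9/2}).$$

We drop the third term, which is nonpositive. The second term is linear in the radiation, but by (16) and (17) it equals $f\dot M+fQ+O(\epsilon^{9/2})$. Moreover, (13) and (19) give

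$$|f|\le C\epsilon^2\sigma,\qquad |\dot f|\le C\epsilon^3\sigma+O(\epsilon^{7/2}+\gamma^2\epsilon^{3/2}\|Z\|).$$

Therefore

$$\frac d{dt}(D-fM)\le-\tfrac\gamma4\|Z\|^2+C\epsilon^{5/2}\sigma\mathcal N+O(\epsilon^{9/2}). \tag{23}$$

Set $Y^2=C_0+\epsilon^{-3}(D-fM)$, with $C_0$ large and independent of $N_*$. By (16) and (20), $Y$ is comparable to $1+\epsilon^{-3/2}\mathcal N$. Then (23) gives

$$\frac{dY}{d\tau}\le C\sigma+O(\epsilon^{1/2}). \tag{24}$$

It also gives $\gamma\int\|Z\|^2dt=O(\epsilon^3)$ on each unit interval of $\tau$.

Now integrate (16) and (19) over a slow interval of length at most one, and use Cauchy–Schwarz for the $Z$ term. With brackets denoting increments,

$$[a]=\int v\,d\tau+\epsilon[\Xi]+O(\epsilon^{3/2}),\qquad [v]=\int\hat F(a)\,d\tau+\tfrac23g[a]+O(\epsilon^{3/2}). \tag{25}$$

Here $\Xi=-(M+\int_0^tQ\,dt)/4\epsilon$, and $[\Xi]=O(1)$. Gronwall's inequality yields the second estimate in (7), for now with a constant depending on $N_*$.

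For $\tau\le\tau_0$, Eq. (24) bounds $Y$ independently of $N_*$. Choosing $N_*$ large and then $\epsilon$ small, a continuity argument proves the last assertion of Theorem 1.

#### 2. All times

Let $g\geq g_0$. It suffices to bound $Y$ independently of $N_*$ and of the length of the time interval.

Let $\mathcal C$ be the finite set of critical values of $\hat U$ on $[-A,A]$; if it is empty, put $\mathcal C=\{0\}$. Unless $\hat F\equiv0$, the zeros of $\hat F$ have order at most two. In all cases,

$$d(h):=\epsilon+\operatorname{dist}(h,\mathcal C)\le\epsilon+C\sigma^{3/2}. \tag{26}$$

Along a solution of (22) we have $|\sigma'|\le C\sigma$. On a unit interval we also have

$$v(\tau)=v(0)+\tau\hat F(a(0))+e(\tau),\qquad |e|\le C\|v\|_{L^2(0,1)} .$$

Thus $\sigma(0)\le C\|v\|_{L^2(0,1)}$, and the increase of $h$ over the interval is comparable to $\sigma(0)^2$.

Return to the DGPE, and let subscripts denote values at integer times $\tau=i$. Call $i$ *active* if $\sigma_i\ge\epsilon^{2/3}$, and *passive* otherwise.

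*Active times.* On $[i,i+1]$ the trajectory is within $O(\epsilon)$ of a solution of (22), and $|\nabla h|\le C\sigma$. So for active $i$, $h_{i+1}-h_i$ is comparable to $\sigma_i^2$, and $\sigma\le C\sigma_i$ on the window. By (26), $d\le C\sigma_i^{3/2}$ on $[h_i,h_{i+1}]$. Hence

$$\sigma_i\le C\int_{h_i}^{h_{i+1}}d^{-2/3}\,dh,\qquad 1\le C\int_{h_i}^{h_{i+1}}d^{-4/3}\,dh .$$

The range of $h$ is bounded. So any run of consecutive active times has $\sum\sigma_i\le C$ and at most $C\epsilon^{-1/3}$ members. By (24), $Y$ grows by at most $C+O(\epsilon^{1/6})$ during the run.

*Passive times.* At a passive time, $h$ is within $C\epsilon$ of a point of $\mathcal C$, and $fM=o(\epsilon^3)$. Suppose two passive times $i<i'$ are associated with the same point. We have $D=\mathcal E-\frac43+4\epsilon^2h$, and $\mathcal E$ does not increase. Therefore

$$Y_{i'}^2\le Y_i^2+C,$$

regardless of what happens between $i$ and $i'$.

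Now go through the time interval from its start. At each passive time, jump to the last passive time associated with the same point of $\mathcal C$, and then advance by one unit. This uses at most $|\mathcal C|$ jumps and $|\mathcal C|+1$ active runs. The single steps and the final partial step each cost at most $C$, by (24). Thus $Y\le C$ throughout, and the continuity argument completes the proof. ∎

Since $D=O(\epsilon^3)$ and $\mathcal E$ does not increase, we also obtain

$$h(t)\ge h(s)-C\epsilon\qquad(s\le t<t_*). \tag{27}$$

### E. The emitted sound: proof of Theorem 2

Choose $A$ large enough that Theorem 1 gives $t_*>\tau_0/\epsilon$. Let $\phi(x)=\varphi(\epsilon x)$, with $\varphi\in C_c^\infty(\mathbb R)$ fixed. Equations (13) and (15) give

$$\frac d{dt}\int\phi r=-\int\phi_xj-2\gamma\int\phi r+O(\epsilon^{5/2}). \tag{28}$$

On the support of $S$, $\phi-\varphi(0)=O(\epsilon(1+|x-a|))$. Using this in (18) and (19), and using (10) and (14), we find

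$$\int\phi\mathcal J=-2\varphi(0)\dot P+O(\epsilon^{5/2}+\gamma\epsilon\|Z\|),\qquad \int\phi_x\omega=\int\phi_xr+O(\epsilon^{5/2}).$$

Also $\int\phi m=\int\phi j-2\varphi(0)P+O(\epsilon^2)$. Integrating the first identity of (11) in time therefore gives

$$\Big[\int\phi j\Big]=-2\varphi(0)[P]-\iint\phi_xr\,dx\,dt+O(\epsilon^{3/2}). \tag{29}$$

Take any sequence $\epsilon\to0$ of admissible problems. Along a subsequence, $g$ converges and $(a,v)$ converges uniformly to a solution of (22).

As functions of $X=\epsilon x$ and $\tau$, the fields $r/\epsilon^2$ and $j/\epsilon^2$ are bounded in $L^\infty_\tau L^2_X$. Their initial values tend to zero. By (28) and (29), their pairings with $\varphi$ are uniformly Lipschitz in $\tau$ up to $O(\epsilon^{1/2})$. So a further subsequence converges weakly in $L^2_{\rm loc}$, uniformly in $\tau$. The limits $\bar r,\bar j\in L^\infty_\tau L^2(\mathbb R)$ satisfy

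$$\bar r_\tau+2g\bar r=\bar j_X,\qquad \bar j_\tau=\bar r_X-2v'(\tau)\delta(X),\qquad \bar r|_{\tau=0}=\bar j|_{\tau=0}=0. \tag{30}$$

These are the equations of a lossy transmission line driven at one point. The solution is unique, by Fourier transformation in $X$.

Extend $v'$ by zero beyond $\tau_0$, let $\mathcal L$ denote the Laplace transform in $\tau$, and put $\kappa=\sqrt{\lambda(\lambda+2g)}$. Then

$$\mathcal L\bar r=\operatorname{sgn}(X)\,e^{-\kappa|X|}\,\mathcal Lv',\qquad \mathcal L\bar j=-\frac\kappa\lambda\,e^{-\kappa|X|}\,\mathcal Lv' .$$

Since $T\to\operatorname{sgn}X$ strongly in $L^2_{\rm loc}$, the function $\Xi$ in (25) converges uniformly. By its definition and (30), the limit satisfies

$$-4\lambda\,\mathcal L\Xi=\int\operatorname{sgn}(X)\,(\chi_0\mathcal L\bar j)_X\,dX=\frac{2\kappa}{\lambda}\,\mathcal Lv' .$$

The transforms of $I_0$ and $I_1$ give $\kappa/\lambda=1+\mathcal LK_g$. As the sequence was arbitrary, we have uniformly

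$$\Xi=-\tfrac12\big\{v-v(0)+K_g*(v-v(0))\big\}+o(1).$$

With this substitution, (25) is the integrated form of (8), with error $o(\epsilon)$. For small $\epsilon$, that form is a uniquely solvable Volterra system with uniformly Lipschitz nonlinearity. Gronwall's inequality and (17) finish the proof. ∎

## III. QUALITATIVE ANALYSIS OF THE DYNAMICS

### A. Local analysis

For $E,V_0>0$, Eq. (6) has fixed points exactly when $E\le2kV_0B_k$. Linearizing (8) about a fixed point $\bar x$ gives the characteristic equation

$$\lambda^2=\Big(1-\tfrac12\sqrt{\lambda(\lambda+2\gamma)}\Big)\Big(F'(\bar x)+\tfrac23\gamma\lambda\Big). \tag{31}$$

This equation belongs to the reduced system; we make no claim here about the full Bogoliubov–de Gennes spectrum. Replacing $A_k$ by $B_k$ lowers the growth rate at a saddle, and so does the first factor in (31). This is the direction of the discrepancy reported in Ref. [4] at $k=0.5$, where $A_k/B_k=1.25$.

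For $\gamma=0$, Eq. (8) reduces to

$$\ddot x-\tfrac12U''(x)\dot x=-U'(x),$$

which has the form conjectured in Ref. [7]. Apart from the explicit formula for $U$, the proof of Theorem 2 uses only that $V/\epsilon^2$ is a fixed $C^1$ function with bounded derivative. So it justifies this law on large boxes for times of order $\epsilon^{-1}$. It does not reach the times of order $\epsilon^{-2}$ in that conjecture.

### B. Global analysis

Assume $0<E_1<2kV_1B_k$. Choose consecutive maxima $a_\pm$ of $U$ and the neighboring minima, ordered as

$$b_-<a_-<b_0<a_+<b_+ .$$

Then $U(a_-)>U(a_+)$.

#### 1. The reduced equation

Reference [4] describes a saddle connection throughout an interval of small $\gamma$. In fact it occurs at only one value. This is the time reverse of Tricomi's classical result for the driven pendulum [16]; we include the short proof.

**Lemma 2.** *There is exactly one $g_*>0$ for which the left unstable branch of $(a_+,0)$ in (22) tends to $(a_-,0)$. For $g<g_*$, this branch crosses $b_0$, turns back before $a_-$, and then crosses $b_0$ and $b_+$. For $g>g_*$, it continues leftward through $b_-$. The right branch always continues rightward through $b_+$.*

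*Proof.* Write the speed on the left branch as $s_g(\xi)$, with $\xi=a_+-a$. It satisfies

$$\frac d{d\xi}\frac{s_g^2}2=-\hat F+\tfrac23gs_g .$$

Its initial slope, $g/3+\sqrt{g^2/9+\hat F'(a_+)}$, increases with $g$. For $g'>g$, the difference $s_{g'}^2-s_g^2$ is therefore positive and increasing as long as $s_g>0$.

The branch stops short of $a_-$ for $g=0$, and it passes $a_-$ for large $g$. Both outcomes are open conditions. By monotonicity, exactly one value of $g$ separates them. The remaining claims follow because $h$ increases. ∎

#### 2. The full equation

We first record how solutions of the DGPE can end.

**Lemma 3.** *For $\gamma>0$, every solution of (2) converges in $H^1(I)$, modulo a spatially constant phase, to a real stationary solution as $t\to\infty$. A solution with bounded energy for all $t\le0$ also does so as $t\to-\infty$.*

*Proof.* The energy bound and parabolic smoothing make the orbit precompact. By (3) and LaSalle's principle [17], each limit set is connected and consists of stationary solutions.

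A stationary solution has $(nm)_x=0$, so $m\equiv0$ by the boundary conditions. Its real and imaginary parts solve the same linear equation and have zero Wronskian. Hence it is real up to a phase, and $|w|\le1$ by the maximum principle.

Real stationary solutions are the zeros of the analytic shooting map $w(-L)\mapsto w'(L)$. These zeros form a compact subset of the open domain of the map, so there are finitely many. Connectedness gives the claim. ∎

Thus, if $t_*=\infty$ in Theorem 1, the solution converges to a pinned black soliton. Applying (7) to the limit shows that $\hat F(a)=O(\epsilon)$ at its center.

Call $w$ an *$N$-connection* if it has the following properties:

- It solves (2) for all $t\in\mathbb R$.
- At all times, $\mathcal N\le N\epsilon^{3/2}$, $|c|\le N\epsilon$ and $b_-\le a\le b_+$.
- Its stationary limits as $t\to-\infty$ and $t\to+\infty$ have centers within $N\epsilon$ of $a_+$ and $a_-$, respectively.

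**Theorem 3.** *(i) There is $N$ such that, for every $\delta>0$, all sufficiently small $\epsilon$ and all $L\ge\epsilon^{-3/2}$, an $N$-connection exists for some $\gamma$ with $|\gamma/\epsilon-g_*|<\delta$.*

*(ii) Given $N$, $\delta$ and $0<g_0<g_1$, for sufficiently small $\epsilon$ there is no $N$-connection with $\gamma/\epsilon\in[g_0,g_1]$ and $|\gamma/\epsilon-g_*|\ge\delta$.*

*Proof.* Both parts use the following observation. Consider a sequence of trajectories with $\epsilon\to0$, $g\in[g_0,g_1]$, and uniform bounds on $\mathcal N/\epsilon^{3/2}$ and $v$. Suppose that $h\ge\hat U(a_+)-C\epsilon$, and that they reach $b_0$ after staying in $[b_0,b_+]$ for slow times that tend to infinity.

Shift the arrival time to zero. By Theorem 1, a subsequence converges locally uniformly to an orbit of (22). This orbit is bounded for $\tau\le0$, and $h$ increases along it, so it comes from an equilibrium in $[b_0,b_+]$. The lower bound on $h$ selects $a_+$. By Lemma 2, **the limit orbit is the left unstable branch of $a_+$.**

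*(ii)* By (27), the observation applies to any sequence of connections, at their first arrival at $b_0$. The limit orbit stays in $[b_-,b_+]$ forever. Lemma 2 then forces $g\to g_*$.

*(i)* We use a two-parameter shooting argument. We may assume $\delta<g_*/2$. Take the data (5) with $a=a_+$ and $c=\epsilon s$, where

$$(s,g)\in\mathcal R=[-1,1]\times[g_*-\delta,g_*+\delta].$$

A solution of (22) that starts with $|v|\le1$ has uniformly bounded speed while it stays near $[b_-,b_+]$. Indeed, a large speed would persist over a unit time and carry it out of this interval. By (7), we can therefore fix $A$ so that $t_*$ is not reached while $a\in[b_-,b_+]$.

By (27), $h\ge\hat U(a_+)-C\epsilon$. So $|v|$ is bounded below near $b_0$ and $b_+$. The same holds near $b_-$, since the trajectory must first pass $a_-$. By (13), $a'=v+O(\epsilon^{1/2})$. All crossings of these three points are thus transversal, and the crossing times depend continuously on $(s,g)$.

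Let $\tau_1$ be the exit time from $(b_0,b_+)$. Set $\Phi_1=1/\tau_1$ for exit to the right, $\Phi_1=-1/\tau_1$ for exit to the left, and $\Phi_1=0$ if there is no exit. Then $\Phi_1$ is continuous on $\mathcal R$. By (7), it is positive on $s=1$, negative on $s=-1$, and bounded away from zero on both sides.

For large $\ell$, the compact set $\{\Phi_1=-1/\ell\}$ therefore separates these two sides of $\mathcal R$. It contains a continuum $\Gamma_\ell$ joining the other two sides.

On $\Gamma_\ell$, define a continuous function $\Phi_2$ in the same way, using the subsequent exit from $(b_-,b_0)$. For small $\epsilon$ and large $\ell$, the observation and Lemma 2 show that

$$\Phi_2>0\ \text{ at } g=g_*-\delta,\qquad \Phi_2<0\ \text{ at } g=g_*+\delta .$$

So $\Phi_2$ vanishes somewhere on $\Gamma_\ell$. The corresponding solution stays in $[b_0,b_+]$ until $\tau=\ell$, and in $[b_-,b_0]$ forever after. Theorem 1 bounds its radiation at all times, independently of $\ell$.

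Now fix $\epsilon$ and $L$, shift time by $\ell/\epsilon$, and let $\ell\to\infty$. By parabolic compactness, a subsequence converges to a solution defined for all $t$, with $|g-g_*|\le\delta$. It obeys the same bounds. Its center lies in $[b_0,b_+]$ for $t\le0$ and in $[b_-,b_0]$ for $t\geq0$.

By Lemma 3, it has stationary limits in both time directions. By (7), these have $v=O(\epsilon)$ and $\hat F(a)=O(\epsilon)$. The lower bound on $|v|$ excludes the three minima, so the limiting centers are $a_\pm+O(\epsilon)$. Running the argument with $\delta/2$ gives the strict inequality in (i). ∎

## IV. CONCLUSIONS

We have proved that the anti-damped Josephson equation governs a nearly black soliton of the DGPE for every lattice wavenumber, once the coefficient $A_k$ of Ref. [4] is replaced by $\pi k/\sinh\pi k$. The error has sharp order $\epsilon$. With damping, the radiation bound holds until the soliton leaves the chosen part of the phase plane, however long that takes.

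At the next order, the junction is coupled to a lossy transmission line formed by the condensate, which produces the memory law (8). The all-time bound also carries the saddle connection over to the DGPE, where it occurs at $\gamma=\epsilon(g_*+o(1))$.

These results concern weak potentials and speeds of order $\epsilon$. They do not follow a running soliton up to the speed of sound. The memory law is proved on bounded slow intervals, without a rate beyond $o(\epsilon)$. We have also not shown that the connection is unique at fixed $\epsilon$. Boxes of length comparable to $\epsilon^{-1}$ are a natural next step, since reflected sound would then enter the memory kernel.
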